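\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[A short proof for singular integrals on $C^{1,\alpha}$ curves]{A short proof of the boundedness of singular integrals on $C^{1,\alpha}$ regular curves in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a Carnot group. Chousionis, Li and Zimmerman showed that, for a $1$-dimensional Calder\'on--Zygmund kernel on $\G$, uniform $L^2$ bounds on horizontal lines imply $L^p$ bounds, $1<p<\infty$, on all compact $C^{1,\alpha}$ regular curves. We give a short proof of their theorem which needs no $T1$ theorem, good $\lambda$ inequality, Christ cubes or Littlewood--Paley decomposition.
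\end{abstract}

\maketitle

\section{Introduction}

This paper concerns singular integral operators (SIOs) of the form
$$
Tf(x)=\int_\Gamma K(y^{-1}x)f(y)\,d\cH^1(y),
$$
where $\Gamma$ is a smooth curve in a Carnot group $\G$ and $K$ is a $1$-dimensional Calder\'on--Zygmund (CZ) kernel. Precise definitions are collected in Section~\ref{sec-prelim}.

In the plane, the theory of SIOs on curves of limited smoothness was founded by Calder\'on \cite{Cal}, Coifman, McIntosh and Meyer \cite{CMM}, and David \cite{Dav}. The kernels there are odd. In the Heisenberg group, F\"assler and Orponen \cite{FO} proved boundedness on regular curves for smooth kernels which are odd or horizontally odd, and Chousionis and Li \cite{CL} had earlier found non-negative kernels with the same property. What these kernels share is uniform boundedness on horizontal lines. In response to a question in \cite{FO}, Chousionis, Li and Zimmerman showed that on $C^{1,\alpha}$ curves this property alone is enough.

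\begin{theorem}[{\cite[Theorem 1.1]{CLZ}}]
\label{main}
Let $\G$ be a Carnot group, let $\alpha\in(0,1]$, and let $\Gamma\subset\G$ be a $C^{1,\alpha}$ regular curve. If $K$ is a $1$-dimensional CZ kernel which is uniformly $L^2$ bounded on horizontal lines, then the associated SIO is bounded on $L^p(\cH^1|_E)$ for every $1$-regular set $E\subset\Gamma$ and every $p\in(1,\infty)$.
\end{theorem}

Our purpose is to give a simpler proof. As in \cite{CLZ}, we also bound the maximal SIO, and the conclusion holds for all $1$-regular measures supported in $\Gamma$. The theorem fails for $C^1$ curves, as Zhang \cite{Zha} recently showed by extending a counterexample from \cite{CLZh2}.

The proof in \cite{CLZ} uses David's good $\lambda$ method to pass to short arcs with horizontal rays attached. It then applies the $T1$ theorem for spaces of homogeneous type, and checks the testing conditions on Christ cubes by means of a Littlewood--Paley decomposition and the small boundary property. This way of testing was used for hypersurfaces by Chousionis, F\"assler and Orponen \cite{CFO}. The later versions of the theorem, for curves in Banach duals \cite{Zim} and for hypersurfaces in groups of step $2$ \cite{CLZh1}, follow the schemes of \cite{CLZ} and \cite{CFO} respectively. We know of no other proof of Theorem~\ref{main}.

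We argue as follows. On a short arc with unit tangent $h(t)$, the SIO agrees, up to an integrable kernel, with the operator
$$
Pf(t)=\int K\big((t-u)h(t)\big)f(u)\,du
$$
on the real line. The hypothesis on lines shows that $P1$ is a bounded function, so we may replace $P$ by $Sf=Pf-f\,P1$. The main observation is that \emph{both} $S$ and its adjoint are bounded on a H\"older space, although we have no H\"older bound for $P1$. Repeated use of the Cauchy--Schwarz inequality turns this into an $L^2$ bound. Finally, one pointwise inequality joins the arcs together. From harmonic analysis we quote only the Hardy--Littlewood maximal theorem and the classical passage from $L^2$ to $L^p$ on $\R$. Both results are also used in \cite{CLZ}, the second in a more general form.

The individual devices are old. Deducing Hilbert space bounds from bounds in a second norm is an idea of Krein \cite{Kre}; see also Lax \cite{Lax}. It was applied to singular integrals and H\"older spaces by Wittmann \cite{Wit}, and later in \cite{FMM,Gat,Bra}. Our H\"older estimate for $S$ is the classical argument of Privalov. The final pointwise inequality is a form of Cotlar's inequality, and the use of such inequalities to move from one curve to another goes back to David \cite{Dav}. Our contribution is the reduction which lets these elementary arguments prove Theorem~\ref{main}.

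Section~\ref{sec-prelim} contains the definitions and the cancellation property of $K$. In Section~\ref{sec-tools} we prove a tangent approximation for the curve and the estimate on the real line. Section~\ref{sec-main} combines them.

Unless stated otherwise, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $\G$ and its metric, on $\Gamma$, on $K$ and on the Lebesgue exponents. In particular, $C$ never depends on a truncation parameter.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Carnot groups}

A \emph{Carnot group} of step $s$ is a connected, simply connected Lie group $\G$ whose Lie algebra splits as $V_1\oplus\dots\oplus V_s$, with $[V_1,V_j]=V_{j+1}$ for $j<s$ and $[V_1,V_s]=\{0\}$. We identify $\G$ with its Lie algebra through the exponential map and fix a Euclidean norm $|\cdot|$ on it. The group law is then polynomial, $x^{-1}=-x$, and each map $\tau\mapsto\tau v$ is a homomorphism from $\R$ to $\G$. The \emph{dilation} $\delta_r$, $r>0$, is the linear map which multiplies $V_j$ by $r^j$. It is a group automorphism.

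Let $d$ be any left-invariant metric on $\G$ with $d(\delta_rx,\delta_ry)=r\,d(x,y)$. We write $\|x\|=d(x,0)$ and denote closed balls by $B(x,r)$. All such metrics are comparable, and $\|x\|$ is comparable to $\sum_j|x_j|^{1/j}$, where $x_j$ is the component of $x$ in $V_j$; see \cite[Section 5.1]{BLU}. Consequently, for every bounded set $A\subset\G$,
\begin{equation}
\label{compare}
d(x,y)\le C_A|x-y|^{1/s}\qquad\text{for }x,y\in A.
\end{equation}

A \emph{horizontal line} is a set $\{\tau v:\tau\in\R\}$ with $v\in V_1$ and $\|v\|=1$. The map $\tau\mapsto\tau v$ is an isometry of $\R$ onto this line.

\subsection{Curves in Carnot groups}

A Radon measure $\mu$ is \emph{$1$-regular} if $\mu(B(x,r))$ is comparable to $r$, uniformly for $x\in\supp\mu$ and $0<r\le\diam(\supp\mu)$. A closed set $E$ is $1$-regular if $\cH^1|_E$ is, where $\cH^1$ is the Hausdorff measure defined by $d$.

\begin{definition}
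A \emph{$C^{1,\alpha}$ regular curve} is a $1$-regular set $\Gamma=\gamma([0,\ell])$, where $\gamma:[0,\ell]\to(\G,d)$ is parameterized by arc length and has an $\alpha$-H\"older continuous derivative in the Euclidean sense.
\end{definition}

We do not assume that $\gamma$ is injective. We use two general facts about arc length parameterizations in metric spaces \cite[Sections 2.6 and 2.7]{BBI}. First, the speed $\lim_{u\to t}d(\gamma(t),\gamma(u))/|t-u|$ equals $1$ for almost every $t$. Second, if $\gamma$ is injective on an interval $I$, then it carries Lebesgue measure on $I$ to $\cH^1|_{\gamma(I)}$.

Let $X(x)$ be the differential at $0$ of the left translation $y\mapsto xy$. It is an invertible matrix which depends smoothly on $x$. The \emph{tangent} of $\gamma$ is
\begin{equation}
\label{tangent}
h(t):=X(\gamma(t))^{-1}\gamma'(t)=\frac{d}{dr}\Big|_{r=0}\gamma(t)^{-1}\gamma(t+r).
\end{equation}
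The first expression shows that $|h(t)-h(t')|\lesssim|t-t'|^\alpha$. The second shows that $h(t)\in V_1$: since $\|\gamma(t)^{-1}\gamma(t+r)\|\le|r|$, the component of $\gamma(t)^{-1}\gamma(t+r)$ in $V_j$ is $O(|r|^j)$.

\subsection{Singular integral operators}

\begin{definition}
A \emph{$1$-dimensional CZ kernel} is a continuous function $K:\G\setminus\{0\}\to\R$ such that, for some $C_K>0$ and $\beta\in(0,1]$,
\begin{equation}
\label{size}
|K(x)|\le C_K\|x\|^{-1},
\end{equation}
and, whenever $x\ne y$ and $d(x,x')\le d(x,y)/2$,
\begin{equation}
\label{holder}
|K(y^{-1}x)-K(y^{-1}x')|+|K(x^{-1}y)-K((x')^{-1}y)|\le C_K\frac{d(x,x')^\beta}{d(x,y)^{1+\beta}}.
\end{equation}
\end{definition}

Using \eqref{holder} with $y=0$ if $d(x,x')\le\|x\|/2$, and \eqref{size} otherwise, we obtain
\begin{equation}
\label{holder2}
|K(x)-K(x')|\lesssim\frac{d(x,x')^\beta}{\|x\|^{1+\beta}}\qquad\text{whenever }\|x'\|\ge\|x\|/2>0.
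\end{equation}

For a $1$-regular measure $\mu$, the \emph{truncated} and \emph{maximal} SIOs are
$$
T_{\mu,\lambda}f(x)=\int_{d(x,y)>\lambda}K(y^{-1}x)f(y)\,d\mu(y),
\qquad
T_{\mu,*}f=\sup_{\lambda>0}|T_{\mu,\lambda}f|.
$$
The SIO is \emph{bounded on $L^p(\mu)$} if the operators $T_{\mu,\lambda}$ are bounded on $L^p(\mu)$ uniformly in $\lambda>0$.

\begin{definition}
The kernel $K$ is \emph{uniformly $L^2$ bounded on horizontal lines} (UBHL) if there is $C_0$ such that $T_{\cH^1|_L,\lambda}$ has norm at most $C_0$ on $L^2(\cH^1|_L)$ for all horizontal lines $L$ and all $\lambda>0$.
\end{definition}

This hypothesis enters only through the following standard consequence. It is the annular boundedness condition of \cite{CFO,CLZ}, with sharp cutoffs.

\begin{lemma}
If a $1$-dimensional CZ kernel $K$ is UBHL, then
\begin{equation}
\label{cancel}
\bigg|\int_{r<|\tau|\le R}K(\tau v)\,d\tau\bigg|\lesssim1
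\qquad\text{for }0<r<R\text{ and }v\in V_1\text{ with }\|v\|=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\chi_{[-2R,2R]}$ and $g(t)=\int_{|\tau|>r}K(\tau v)f(t-\tau)\,d\tau$. By hypothesis $\int g^2\le4RC_0^2$, so $|g(t)|\le2C_0$ for some $t\in[-R,R]$. For this $t$, the factor $f(t-\tau)$ equals $1$ when $|\tau|\le R$ and $0$ when $|\tau|>3R$. By \eqref{size}, the integral in \eqref{cancel} therefore differs from $g(t)$ by at most $2C_K\log3$.
\end{proof}

We now state the two classical theorems that we quote. First, if $\mu$ is $1$-regular, then the Hardy--Littlewood maximal operator
$$
Mf(x)=\sup_{r>0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f|\,d\mu,\qquad x\in\supp\mu,
$$
is bounded on $L^p(\mu)$ for $p>1$ \cite[Theorem 2.2]{Hei}.

The second is the Calder\'on--Zygmund theorem on $\R$ \cite[Theorem 5.10]{Duo}. Suppose that $Pf(t)=\int\kappa(t,u)f(u)\,du$ has norm at most $C$ on $L^2(\R)$ and that, for some $\theta>0$,
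\begin{equation}
\label{standard}
|\kappa(t,u)-\kappa(t',u)|+|\kappa(u,t)-\kappa(u,t')|\le C\frac{|t-t'|^\theta}{|t-u|^{1+\theta}}
\end{equation}
whenever $0<|t-t'|\le|t-u|/2$. Then $P$ is bounded on $L^p(\R)$ for $1<p<\infty$, with a bound depending only on $C$, $\theta$ and $p$.

\section{Tools for the proof of Theorem~\ref{main}}
\label{sec-tools}

The first tool compares chords of $\gamma$ with its tangent. It is a form of \cite[Proposition 3.2]{CLZ}, which is proved there by induction on the coordinates of the group law. After rescaling, it is simply the continuous dependence of the solution of an ordinary differential equation on the data.

\begin{proposition}
\label{flat}
Let $\gamma:[0,\ell]\to\G$ be the arc length parameterization of a $C^{1,\alpha}$ regular curve, and let $h$ be its tangent. Then
\begin{equation}
\label{chord}
d\big(\gamma(u)^{-1}\gamma(t),\,(t-u)h(t)\big)\lesssim|t-u|^{1+\alpha/s}
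\qquad\text{for }t,u\in[0,\ell].
\end{equation}
Moreover, $\|h(t)\|=1$ for all $t$, and there is $\rho\in(0,1]$ such that
\begin{equation}
\label{bilip}
d(\gamma(t),\gamma(u))\ge|t-u|/2\qquad\text{whenever }|t-u|\le\rho.
\end{equation}
\end{proposition}

\begin{proof}
Write $t-u=\sigma r$ with $r>0$ and $\sigma=\pm1$. Put $v=\sigma h(t)$ and
$$
c(\tau)=\delta_{1/r}\big(\gamma(u)^{-1}\gamma(u+\sigma r\tau)\big),\qquad0\le\tau\le1.
$$
Then $c(0)=0$ and $\|c(\tau)\|\le1$. Since $\delta_{1/r}$ is a linear automorphism which acts on $V_1$ as multiplication by $1/r$, formula \eqref{tangent}, applied to $c$ and to $\gamma$, gives
$$
c'(\tau)=X(c(\tau))\,\sigma h(u+\sigma r\tau).
$$
Also $v=X(\tau v)v$, because $\tau\mapsto\tau v$ is a homomorphism. Now $X$ is bounded and Lipschitz on bounded sets, and $|\sigma h(u+\sigma r\tau)-v|\lesssim r^\alpha$. Subtracting the two identities, we get
$$
|c'(\tau)-v|\lesssim|c(\tau)-\tau v|+r^\alpha.
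$$
Gr\"onwall's inequality gives $|c(1)-v|\lesssim r^\alpha$, so $d(c(1),v)\lesssim r^{\alpha/s}$ by \eqref{compare}. Applying $\delta_r$ proves \eqref{chord}.

By \eqref{chord} and the triangle inequality,
$$
d(\gamma(t),\gamma(u))=|t-u|\,\|h(t)\|+O(|t-u|^{1+\alpha/s}).
$$
Thus the continuous function $\|h\|$ is the speed of $\gamma$, so it equals $1$ everywhere, and \eqref{bilip} follows.
\end{proof}

The second tool concerns convolution kernels on $\R$ which vary in a H\"older continuous way with the base point.

\begin{proposition}
\label{line}
Let $\theta\in(0,1]$, and let $k:\R^2\to\R$ be a bounded Borel function with $k(t,\tau)=0$ for $|\tau|\ge1$. Suppose that, for all $t,t'\in\R$, $\tau\ne0$ and $r>0$,
\begin{enumerate}
\item[(a)] $|k(t,\tau)|\le|\tau|^{-1}$,
\item[(b)] $|k(t,\tau)-k(t,\tau')|\le|\tau-\tau'|^\theta|\tau|^{-1-\theta}$ if $|\tau-\tau'|\le|\tau|/2$,
\item[(c)] $|k(t,\tau)-k(t',\tau)|\le|t-t'|^\theta|\tau|^{-1}$,
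\item[(d)] $\big|\int_{|\tau|>r}k(t,\tau)\,d\tau\big|\le1$.
\end{enumerate}
Then $Pf(t)=\int k(t,t-u)f(u)\,du$ is bounded on $L^p(\R)$ for $1<p<\infty$, with a bound depending only on $\theta$ and $p$.
\end{proposition}

\begin{proof}
In this proof the implicit constants depend only on $\theta$. The kernel $\kappa(t,u)=k(t,t-u)$ satisfies \eqref{standard} by (b) and (c), since the left side of \eqref{standard} vanishes unless $|t-u|\le2$. So it suffices to treat $p=2$. By (d), the function $a(t)=\int k(t,\tau)\,d\tau$ satisfies $|a|\le1$. We may therefore replace $P$ by
$$
Sf(t):=Pf(t)-a(t)f(t)=\int\kappa(t,u)\big(f(u)-f(t)\big)\,du.
$$
As $k$ is bounded and vanishes for $|\tau|\ge1$, the operator $S$ is bounded on $L^2(\R)$. We must show that its norm is $\lesssim1$. Let $\eta=\theta/2$, and let $\Lambda$ be the space of functions on $\R$ for which
$$
\|f\|_\Lambda=\sup_t|f(t)|+\sup_{t\ne t'}\frac{|f(t)-f(t')|}{|t-t'|^\eta}<\infty.
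$$

\smallskip
\noindent\textbf{Step 1}: $\|Sf\|_\Lambda\lesssim\|f\|_\Lambda$.

Let $\|f\|_\Lambda=1$. By (a), $|Sf(t)|\le\int_{-1}^1|\tau|^{\eta-1}\,d\tau\lesssim1$. Fix $t\ne t'$, and put $r=|t-t'|$ and $J=[t-2r,t+2r]$. Again by (a), the interval $J$ contributes at most $\int_{-3r}^{3r}|\tau|^{\eta-1}\,d\tau\lesssim r^\eta$ to each of $Sf(t)$ and $Sf(t')$. The rest of $Sf(t)-Sf(t')$ equals
$$
\int_{\R\setminus J}\big(\kappa(t,u)-\kappa(t',u)\big)\big(f(u)-f(t')\big)\,du
+\big(f(t')-f(t)\big)\int_{\R\setminus J}\kappa(t,u)\,du.
$$
By \eqref{standard}, the first term has absolute value $\lesssim r^\theta\int_{2r}^\infty\tau^{\eta-1-\theta}\,d\tau\lesssim r^\eta$. By (d), the second has absolute value at most $r^\eta$.

\smallskip
\noindent\textbf{Step 2}: $\|S^*f\|_\Lambda\lesssim\|f\|_\Lambda$.

Put $e_\tau(t)=k(t+\tau,\tau)-k(t,\tau)$. The adjoint of $S$ is given by
\begin{align*}
S^*f(t)&=\int k(t+\tau,\tau)f(t+\tau)\,d\tau-a(t)f(t)\\
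&=\int k(t,\tau)\big(f(t+\tau)-f(t)\big)\,d\tau+\int_{-1}^1e_\tau(t)f(t+\tau)\,d\tau.
\end{align*}
The first term on the last line is the operator $S$ built from $k(t,-\tau)$, so Step 1 applies to it. For the second, (c) gives $|e_\tau(t)|\le|\tau|^{\theta-1}$. Pairing the four terms of $e_\tau(t)-e_\tau(t')$ in two ways, we also get from (c) that
$$
|e_\tau(t)-e_\tau(t')|\le2|\tau|^{-1}\min\{|\tau|,|t-t'|\}^\theta\le2|\tau|^{\eta-1}|t-t'|^\eta.
$$
Hence $\|e_\tau\|_\Lambda\le3|\tau|^{\eta-1}$ for $0<|\tau|\le1$. The norm of $\Lambda$ is submultiplicative and translation invariant, so the second term has norm at most $3\|f\|_\Lambda\int_{-1}^1|\tau|^{\eta-1}\,d\tau\lesssim\|f\|_\Lambda$.

\smallskip
\noindent\textbf{Step 3}: Krein's argument.

Let $H=S^*S$. By Steps 1 and 2 there is $C=C(\theta)$ with $\|Hf\|_\Lambda\le C\|f\|_\Lambda$. Let $f\in C_c^\infty(\R)$ with $\|f\|_2=1$. Since $H$ is self-adjoint and non-negative, the Cauchy--Schwarz inequality gives
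$$
\langle H^mf,f\rangle^2\le\|H^mf\|_2^2=\langle H^{2m}f,f\rangle
$$
for all $m\ge1$. By induction, whenever $m$ is a power of $2$,
$$
\|Sf\|_2^{2m}=\langle Hf,f\rangle^m\le\langle H^mf,f\rangle\le C^m\|f\|_\Lambda\|f\|_1.
$$
Taking $m$th roots and letting $m\to\infty$, we find $\|Sf\|_2^2\le C$. The proposition follows by density.
\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{sec-main}

Let $\Gamma=\gamma([0,\ell])$ and $K$ be as in Theorem~\ref{main}, and put $\mu=\cH^1|_\Gamma$. Divide $[0,\ell]$ into finitely many closed intervals $I$ of equal length $|I|\le\rho$, and call their images $G=\gamma(I)$ \emph{arcs}. By \eqref{bilip}, $\gamma$ is injective on $I$, so it carries Lebesgue measure on $I$ to $\mu|_G$. As $\gamma$ is $1$-Lipschitz, it follows that
\begin{equation}
\label{lower}
\mu(G\cap B(z,r))\ge\min\{r,|I|\}\gtrsim r\qquad\text{for }z\in G,\ 0<r\le\diam\Gamma.
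\end{equation}

For $\ve>0$ define
$$
K_\ve(x)=\min\{1,\|x\|/\ve\}\,K(x),\qquad K_\ve(0)=0.
$$
Then $|K_\ve|\le C_K/\ve$, and $K_\ve(x)=K(x)$ for $\|x\|\ge\ve$. The kernel $K_\ve$ satisfies \eqref{size}--\eqref{cancel} with constants independent of $\ve$. For \eqref{holder}, this is because $|\min\{1,a/\ve\}-\min\{1,b/\ve\}|\le|a-b|/a$ for all $a,b>0$. For \eqref{cancel}, it is because the range $|\tau|\le\ve$ contributes at most $2C_K$.

We first treat a single arc.

\begin{lemma}
\label{arc}
Let $G=\gamma(I)$ be an arc, and let
$$
U_\ve f(x)=\int_GK_\ve(y^{-1}x)f(y)\,d\mu(y),\qquad x\in\G.
$$
Then $\|U_\ve f\|_{L^p(\mu|_G)}\lesssim\|f\|_{L^p(\mu|_G)}$ for all $\ve>0$ and $1<p<\infty$.
\end{lemma}

\begin{proof}
Extend $h$ to $\R$ by $h(t)=h(0)$ for $t<0$ and $h(t)=h(\ell)$ for $t>\ell$. Put $\theta=\alpha\beta/s$ and
$$
k(t,\tau)=\max\{0,1-|\tau|\}\,K_\ve(\tau h(t)).
$$
By \eqref{size}, $k(t,\tau)$ differs from $K_\ve(\tau h(t))$ by at most $C_K$. We check that $k$ satisfies the hypotheses of Proposition~\ref{line}, up to a constant factor independent of $\ve$. Since $\tau\mapsto\tau h(t)$ is an isometry and $\theta\le\beta$, conditions (a), (b) and (d) follow from \eqref{size}, \eqref{holder2} and \eqref{cancel} for $K_\ve$. The points $\tau h(t)$ and $\tau h(t')$ both have norm $|\tau|$, and by homogeneity and \eqref{compare} their distance is $\lesssim|\tau||t-t'|^{\alpha/s}$. So \eqref{holder2} gives (c). The operator $P$ of Proposition~\ref{line} is therefore bounded on $L^p(\R)$, uniformly in $\ve$.

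For distinct $t,u\in I$, the bound \eqref{bilip} allows us to apply \eqref{holder2} with $x=(t-u)h(t)$ and $x'=\gamma(u)^{-1}\gamma(t)$. Together with \eqref{chord}, this gives
$$
\big|K_\ve(\gamma(u)^{-1}\gamma(t))-k(t,t-u)\big|
\lesssim\frac{|t-u|^{(1+\alpha/s)\beta}}{|t-u|^{1+\beta}}+1\lesssim|t-u|^{\theta-1}.
$$
Let $F=f\circ\gamma$ on $I$ and $F=0$ elsewhere. Then
$$
|U_\ve f(\gamma(t))|\lesssim|PF(t)|+\int_{-1}^1|\tau|^{\theta-1}|F(t-\tau)|\,d\tau\qquad\text{for }t\in I.
$$
By the bound for $P$ and Minkowski's inequality, the right side has $L^p$ norm $\lesssim\|F\|_{L^p(\R)}=\|f\|_{L^p(\mu|_G)}$.
\end{proof}

Different arcs may cross or touch one another. The next argument controls their interaction and restores the sharp truncations at the same time.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $1<q<p<\infty$. We will show that
\begin{equation}
\label{goal}
\|T_{\mu,*}f\|_{L^p(\mu)}\lesssim\|f\|_{L^p(\mu)}.
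\end{equation}
Since $T_{\mu,*}$ is sublinear and finitely many arcs cover $\Gamma$, we may assume that $f$ vanishes outside one arc $G$. We claim that
\begin{equation}
\label{cotlar}
|T_{\mu,\lambda}f(x)|\lesssim M(\chi_GU_\ve f)(x)+M(|f|^q)(x)^{1/q}
\qquad\text{for }x\in\Gamma,\ 0<\ve\le\lambda.
\end{equation}

We may assume that $\lambda\le\diam\Gamma$, since otherwise the left side is zero. Put
$$
r=\max\{\lambda,d(x,G)\},\qquad D=G\cap B(x,2r),\qquad f_1=f\chi_{B(x,4r)},\qquad f_2=f-f_1.
$$
Applying \eqref{lower} at a point of $G$ nearest to $x$ gives $\mu(D)\gtrsim r\gtrsim\mu(B(x,4r))$. Every $y\in G$ with $d(x,y)>\lambda$ satisfies $d(x,y)\ge r$, so $|T_{\mu,\lambda}f_1(x)|\lesssim Mf(x)$ by \eqref{size}. Next, $T_{\mu,\lambda}f_2(x)=U_\ve f_2(x)$. For $z\in D$, we use \eqref{holder} for $K_\ve$ and sum over the annuli $2^jr<d(x,y)\le2^{j+1}r$ to get
$$
|U_\ve f_2(x)-U_\ve f_2(z)|\lesssim\int_{d(x,y)>4r}\frac{r^\beta|f(y)|}{d(x,y)^{1+\beta}}\,d\mu(y)\lesssim Mf(x).
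$$
Therefore
$$
|T_{\mu,\lambda}f(x)|\lesssim Mf(x)+|U_\ve f(z)|+|U_\ve f_1(z)|\qquad\text{for all }z\in D.
$$
Now average over $z\in D$. The first term is at most $M(|f|^q)(x)^{1/q}$, and the average of the second is $\lesssim M(\chi_GU_\ve f)(x)$. By H\"older's inequality and Lemma~\ref{arc} with exponent $q$, the average of the third is at most
$$
\bigg(\frac1{\mu(D)}\int_G|U_\ve f_1|^q\,d\mu\bigg)^{1/q}
\lesssim\bigg(\frac1{\mu(D)}\int_{B(x,4r)}|f|^q\,d\mu\bigg)^{1/q}
\lesssim M(|f|^q)(x)^{1/q}.
$$
This proves \eqref{cotlar}.

By Lemma~\ref{arc} and the maximal theorem in $L^p(\mu)$ and $L^{p/q}(\mu)$, the right side of \eqref{cotlar} has $L^p(\mu)$ norm $\lesssim\|f\|_{L^p(\mu)}$. It does not depend on $\lambda$, so the same bound holds for $\sup_{\lambda\ge\ve}|T_{\mu,\lambda}f|$. Letting $\ve\to0$, we obtain \eqref{goal} by monotone convergence.

Finally, let $\nu$ be any $1$-regular measure supported in $\Gamma$, for instance $\nu=\cH^1|_E$. The upper bound on the $\nu$-measure of balls and the definition of $\cH^1$ give $\nu\le C\mu$ for some $C$. Thus $d\nu=w\,d\mu$ with $0\le w\le C$, and $T_{\nu,*}f=T_{\mu,*}(wf)$. By \eqref{goal},
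$$
\|T_{\nu,*}f\|_{L^p(\nu)}\lesssim C^{1/p}\|wf\|_{L^p(\mu)}\le C\|f\|_{L^p(\nu)},
$$
which proves the theorem.
\end{proof}

\end{document}
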